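# Marginal Fermi Liquid Behavior in 3+1 Dimensions with a Maxwell Gauge Field: A Non-Perturbative Approach

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a curved Fermi surface patch in $3+1$ dimensions coupled to the transverse Maxwell field, keeping all vertex corrections and all fermion loops. When the normal direction is treated as time, the Green's function becomes a matrix element of the inverse of an operator with positive Hermitian part. A trial state of at most five fermions then determines it with a controlled error. For every coupling $g>0$ we prove that near the Fermi surface
$$G^{-1}=i\omega\Big[1+\frac{g^2}{12\pi^2}\ln\frac{\omega_*}{|\omega|}\Big]-\xi+o(\omega),$$
and we obtain $\omega_*$ explicitly. The random phase approximation is therefore asymptotically exact in this theory, including the constant under the logarithm. There is no quasiparticle pole, no anomalous dimension and no $\omega\ln\ln(1/\omega)$ term. The momentum distribution is continuous, with an inverse logarithmic singularity.

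&nbsp;

Static magnetic interactions are not screened in a normal metal. In $3+1$D they give a one-loop self-energy proportional to $\omega\ln\omega$, which is incompatible with Landau's theory [1][2]. Two answers have been given for what happens once this logarithm is large. Yan [3], scaling toward one point of a parabolic Fermi surface, found a non-trivial fixed point and $G\sim\omega^{\gamma^*}/(i\omega-\epsilon)$ with $\gamma^*=6\sqrt\pi$. Power laws were also obtained in [4][5][6]. On the other side, the effective coupling was argued to flow to zero, so that the logarithm does not exponentiate [7][8].

The strongest results we know support the second answer. Schäfer and Schwenzer showed by power counting that each further loop costs a positive power of $\omega$, even for $g$ of order one [9]. The one-loop term is known beyond logarithmic accuracy [10], and the suppression of two-loop graphs has been checked in a closely related model [11]. These arguments treat one graph at a time, or truncate the Dyson-Schwinger equations. They give no bound on the sum of the omitted terms.

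In this paper we supply such a bound for the one-patch theory. We use no expansion in the coupling, the number of loops or the inverse number of flavors. The photon may be the bare Maxwell photon, in which case its Landau damping comes out of the proof.

The quantity to be computed is the Green's function $G(\omega,\xi)$ at imaginary frequency $\omega$ and normal distance $\xi$ from the Fermi surface. The function $Z(\omega)=|\omega G(\omega,0)|$ distinguishes the possibilities. As $\omega\to0$ it tends to a positive constant in a Fermi liquid, vanishes as a power if there is an anomalous dimension, and vanishes as $1/\ln(1/\omega)$ in a marginal Fermi liquid.

We first write $G$ as a resolvent and collect the three facts on which the method rests. We then construct a trial state, bound its error and evaluate the one integral that remains. Consequences and limitations are given at the end.

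Let $x$ be the direction normal to the patch and $y\in\mathbb R^2$ the tangential position. For spinless fermions the action is
$$S=\int \psi^\dagger\big(\partial_\tau-i\partial_x+h(-i\nabla_y)+gA\big)\psi+\frac12\int A\,D^{-1}A, \tag{1}$$
$$h(p)=\beta_1p_1^2+\beta_2p_2^2,\qquad D(\Omega,q)=\frac1{q^2+\Omega^2/c^2+\gamma_0|\Omega|/|q|}.$$
We have set $v_F=1$, so $g^2$ stands for $e^2v_F$. The curvatures $\beta_1,\beta_2$ are non-zero and of either sign. The size of the patch is fixed by putting $y$ on a lattice, so that tangential momenta lie in the periodic zone $B=[-\Lambda,\Lambda)^2$. The constant $\gamma_0\ge0$ allows for damping by the rest of the Fermi surface; $\gamma_0=0$ is the bare Maxwell field.

Eq. (1) contains the usual reductions of the patch theory [9][12]. One patch is dynamical, only the transverse component $A=A_x$ is kept, and the dependence of $D$ on $q_x$ is dropped. We take Eq. (1) as the definition of the model and compute $G$ at the center $p=0$ of the patch, where $\xi=k_x$.

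We regulate with a temperature $T$ and a tangential size $L$, omitting the photon with $q=0$. At fixed $\omega$ we let $T\to0$ and then $L\to\infty$. Our bounds hold for every limit point. Throughout, $\omega>0$ is small, $\ell=\ln(1/\omega)$, and $|\xi|\le M\omega\ell$ for an arbitrary fixed $M$. Constants implied by $\lesssim$ depend only on $M$ and the parameters of Eq. (1).

The action is of first order in $\partial_x$, so the fermion integral describes evolution in $x$. We define it by this operator form, as is done for the disordered chiral metal in [13]. Let $c_{\nu,p}$ annihilate the mode with Matsubara frequency $\nu$ and tangential momentum $p$. The generator of the evolution is $P+iH+ig\int A\rho$, where
$$P=\sum\nu:\!c^\dagger_{\nu,p}c_{\nu,p}\!:\,,\qquad H=\sum h(p):\!c^\dagger_{\nu,p}c_{\nu,p}\!:\,,\qquad \rho_\alpha=\sum:\!c^\dagger_{\nu-\Omega,p-q}c_{\nu,p}\!:$$
and $\alpha=(\Omega,q)$. Normal ordering refers to the state $|0\rangle$ with all modes $\nu<0$ filled. A hole in the mode $(-\nu,-p)$ is given the label $(\nu,p)$ and contributes $-h(p)$ to $H$. Every particle and hole then carries a positive frequency, and $P$ is the sum of these frequencies. The operator $\rho_\alpha$ lowers $P$ by $\Omega$, and $[\rho_\alpha,\rho_\alpha^\dagger]$ is a c-number.

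Since $D$ does not depend on $q_x$, the field $A$ is white noise in $x$ (understood as a limit of smooth noise). The Gaussian average of the ordered exponential is therefore again an exponential. Up to a constant, its generator is $P+W+iH$ with
$$W=\sum_{\Omega\ge0,\,q}w_\alpha\,\rho_\alpha^\dagger\rho_\alpha\ \ge0,\qquad w_\alpha=\frac{g^2T}{L^2}D_\alpha ,$$
where the terms with $\Omega=0$ have half weight. The fermion determinant is included in this expression.

The operator $W$ commutes with $P$ and annihilates $|0\rangle$. Hence $|0\rangle$ dominates in a system infinitely long in $x$. With $|1\rangle=c^\dagger_{\omega,0}|0\rangle$ we obtain the exact formula
$$G(\omega,\xi)=-i\,\mathcal G,\qquad \mathcal G=\langle1|K^{-1}|1\rangle,\qquad K=\omega+W+iJ,\quad J=H+\xi . \tag{2}$$
Exchanging particles and holes gives $G(-\omega,\xi)=\overline{G(\omega,\xi)}$.

The operator $K$ acts in the sector $P=\omega$, which is finite dimensional. Only photons with $\Omega<\omega$ enter; this consequence of chirality was used diagrammatically in $2+1$D in [14]. In the limit,
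$$\sum_\alpha w_\alpha(\cdots)\to g^2\int_0^\omega d\Omega\int_B\frac{d^2q}{(2\pi)^3}D\,(\cdots),\qquad\sum_\alpha w_\alpha\lesssim\omega\ell .$$
The terms with $\Omega=0$ have weight $O(T)$ at fixed $L$ and drop out. All sums below involve at most five fermions and have energy denominators of modulus at least $\omega$. They converge to the corresponding integrals, which are what we estimate.

Our approach rests on the following three facts.

(1). *Positivity turns a trial state into a bound.* Define
$$\|v\|_+^2=\langle v,(\omega+W)v\rangle,\qquad \|R\|_-=\sup_{v\perp|1\rangle}\frac{|\langle v,R\rangle|}{\|v\|_+}.$$
Norms of this kind are used for resolvents of Markov generators in [15]. The second one ignores multiples of $|1\rangle$. By the Schwarz inequality,
$$\|R\|_-^2\le\frac{\|R\|^2}\omega,\qquad\Big\|\sum_\alpha w_\alpha\rho_\alpha^\dagger f_\alpha\Big\|_-^2\le\sum_\alpha w_\alpha\|f_\alpha\|^2 . \tag{3}$$
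In the occupation basis $\rho_\alpha$ and $J$ are real, so $K$ equals its transpose $K^{\mathsf T}$. For any $\Psi$ with $\langle1|\Psi\rangle=1$ we claim
$$\big|\mathcal G^{-1}-\Psi^{\mathsf T}K\Psi\big|\le\|K\Psi\|_-^2 . \tag{4}$$
This is Kohn's stationary principle [16] with an error bound.

To prove it, note that ${\rm Re}\,\mathcal G=\|K^{-1}|1\rangle\|_+^2>0$. Put $d=\Psi-\mathcal G^{-1}K^{-1}|1\rangle$. Then $d\perp|1\rangle$ and $Kd=K\Psi-\mathcal G^{-1}|1\rangle$. Expanding the quadratic form gives $\Psi^{\mathsf T}K\Psi=\mathcal G^{-1}+d^{\mathsf T}K\Psi$. Moreover
$$\|d\|_+^2={\rm Re}\langle d,K\Psi\rangle\le\|d\|_+\|K\Psi\|_- .$$
Since $\bar d$ has the same norm as $d$, Eq. (4) follows.

The choice $\Psi=|1\rangle$ already gives, for all $\xi$,
$$|\mathcal G^{-1}-\omega-i\xi|\le2\sum_\alpha w_\alpha\lesssim\omega\ell. \tag{5}$$

(2). *Curvature spreads the energies of particle-hole pairs.* A pair of total momentum $q$ contributes $\Delta_q(p)=h(p)-h(p-q)$ to $H$. The part of $\Delta_q$ that depends on $p_i$ consists of two linear pieces, one of them umklapp. Each has slope at least $2|\beta_iq_i|$ in modulus and sweeps the interval $[-b_i,b_i]$, where $b_i=|\beta_iq_i|(2\Lambda-|q_i|)$.

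For $p$ uniform in $B$, $\Delta_q$ is thus a sum of two independent uniform variables. Its density $n(E)$ is a symmetric trapezoid of height $1/2b$, where $b=\max(b_1,b_2)$ is of order $|q|$, and $|n(E)-n(0)|\le|E|/b^2$. Let $F_q(\zeta)=\langle(\zeta+i\Delta_q)^{-1}\rangle$, the average being over $p$. For ${\rm Re}\,\zeta\ge\omega$,
$$0<{\rm Re}\,F_q\lesssim\frac1{|q|},\qquad\Big\langle\frac1{|\zeta+i\Delta_q|}\Big\rangle\lesssim\frac\ell{|q|},\qquad|F_q|\gtrsim\frac1{|\zeta|+|q|},\qquad\Big|F_q-\frac\pi{2b}\Big|\lesssim\frac{\ell|\zeta|}{q^2}. \tag{6}$$

The first two bounds follow from $n\le1/2b$. For the third, write the trapezoid as a mixture of centered uniform laws of half-width $b'\le2b$. Each contributes $\arctan(b'/\zeta)/b'$. These numbers lie in one quadrant and have modulus at least $1/[2(|\zeta|+b')]$. The last bound follows from the identity
$$F_q-\pi n(0)=-\zeta\int\frac{n(E)-n(0)}{iE\,(\zeta+iE)}\,dE .$$

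Counting the pairs of total label $\alpha$ gives $w_\alpha\sum_{\rm pairs}(\cdots)=D_\alpha\kappa\Omega\langle\cdots\rangle$, with $\kappa=g^2\Lambda^2/2\pi^3$. We define the polarization and the screening factor by
$$\Pi_\alpha(\zeta)=\kappa\Omega F_q(\zeta),\qquad t_\alpha(\zeta)=\frac1{1+D_\alpha\Pi_\alpha(\zeta)} .$$
Because ${\rm Re}\,\Pi\ge0$, we have $|t|\le1$ and $D|t|\le\min(q^{-2},|\Pi|^{-1})$. We shall also use
$$w_\alpha\sum_{\rm pairs}\frac1{|\zeta+i\Delta_q|^2}=\frac{D_\alpha\,{\rm Re}\,\Pi_\alpha(\zeta)}{{\rm Re}\,\zeta}. \tag{7}$$

(3). *Few-body states can be estimated through their wave functions.* Write $\rho_\alpha=s_\alpha+a_\alpha$, where $a_\alpha$ annihilates a pair and $s_\alpha$ conserves the numbers of particles and holes. We represent a state as the antisymmetrization of a function of labelled particles and holes. With at most five labels, the norm of the state is at most a constant times the norm of the function.

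In this representation $s_\alpha$ is a signed sum of shifts of one label by $-\alpha$, so $\|s_\alpha\|\lesssim1$. The operator $a_\alpha^\dagger$ appends a pair of total label $\alpha$. The operator $a_\alpha$ is a signed sum of *contractions*: choose one particle and one hole, and sum over their labels with total $\alpha$.

We can now construct the trial state. Set
$$q_-=\omega^{1/3}\ell^{-4},\qquad q_+=\omega^{1/3}\ell^{2},$$
and divide the photons into a lower window $\mathcal L$ ($|q|<q_-$), a middle window $\mathcal M$, and an upper window $\mathcal U$ ($|q|>q_+$). Let $\mathcal O=\mathcal L\cup\mathcal U$. Then $\sum_{\mathcal M}w_\alpha\lesssim\omega\ln\ell$, while $\sigma_{\mathcal U}=\sum_{\mathcal U}w_\alpha$ lies between two positive multiples of $\omega\ell$. Put
$$\eta=\omega+\sigma_{\mathcal U},\qquad\eta'=\omega\ell^3,\qquad y_\alpha=\rho_\alpha|1\rangle=c^\dagger_{\omega-\Omega,-q}|0\rangle .$$
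The trial state is $\Psi=\Psi_0+\chi$ with $\Psi_0=|1\rangle+u$, where
$$u=-(\eta+iJ)^{-1}\sum_{\mathcal M}w_\alpha\tau_\alpha\,a_\alpha^\dagger y_\alpha,\qquad\tau_\alpha=t_\alpha\big(\eta+i\xi+ih(q)\big), \tag{8}$$
$$\chi=-(\eta'+iJ)^{-1}\sum_{\mathcal O}w_\alpha\,a_\alpha^\dagger\hat\tau_\alpha s_\alpha\Psi_0,\qquad\hat\tau_\alpha=t_\alpha(\eta'+iJ). \tag{9}$$
Here $\tau_\alpha$ is a number and $\hat\tau_\alpha$ is a diagonal operator. The state $u$ describes the decay products of the fermion. The state $\chi$ dresses both the fermion and these products with the harder and softer photons.

We begin with $u$. Its wave function is $\phi=-w_\alpha\tau_\alpha/(\eta+iJ)$. Label 1 is the particle in $y_\alpha$, and labels 2 and 3 are the particle and hole of the pair. On $\mathcal M$ the argument of $t_\alpha$ is $O(q^2)$, so Eq. (6) gives $D|\tau|\lesssim(q^2+\Omega/|q|)^{-1}$. By Eq. (7),
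$$\|\phi\|^2\lesssim\frac1\eta\int_0^\omega d\Omega\int_0^\infty\frac{\Omega q^2\,dq}{(q^3+\Omega)^2}\lesssim\frac1\ell . \tag{10}$$
We also have
$$\sum_{\text{label 1 fixed}}|\phi|\lesssim D|\tau|\frac{\Omega\ell}{|q|}\lesssim\ell,\qquad\sum_{\text{label 2 fixed}}|\phi|\le\frac1\eta\sum_{\mathcal M}w_\alpha\lesssim\frac{\ln\ell}\ell . \tag{11}$$

The contraction (2,3) equals $-D\Pi\tau=\tau-1$ on $\mathcal M$ and vanishes elsewhere. Call the exchange contraction (1,3) $X_\alpha$. Then
$$a_\alpha u=\big[(\tau_\alpha-1)\mathbf 1_{\mathcal M}(\alpha)+X_\alpha\big]y_\alpha,\qquad|X_\alpha|\lesssim\frac{\ln\ell}\ell . \tag{12}$$

For $\alpha\in\mathcal U$ the curvature improves this bound. The exchange term is a sum over $\alpha'\in\mathcal M$ in which $J=\xi+h(q)+h(q')-h(q+q')$. This is piecewise linear in one component of $q'$, with slope $\gtrsim|q|$. Integrating over that component and using $D_{\alpha'}\le q_-^{-2}$, we find
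$$|X_\alpha|\lesssim\omega\,q_-^{-2}\,q_+\frac\ell{|q|}\lesssim\omega^{1/3}\ell^9\qquad(\alpha\in\mathcal U). \tag{13}$$

Next we show that the photons of $\mathcal U$ damp $u$ at the same rate as $|1\rangle$. More precisely,
$$\|Vu\|\lesssim\omega\ell^{-1/2},\qquad V=\sum_{\mathcal U}w_\alpha s_\alpha^\dagger s_\alpha-\sigma_{\mathcal U}. \tag{14}$$
Consider first the terms in which both shifts act on the same label. A label of frequency $\nu$ receives the sum of $w_\alpha$ over $\alpha\in\mathcal U$ with $\Omega<\nu$. Since $|D-q^{-2}|\lesssim\Omega/|q|^5$, this sum is linear in $\nu$ up to $O(\omega^2/q_+^3)$. The three frequencies add up to $\omega$, so these terms cancel $\sigma_{\mathcal U}$ up to $O(\omega\ell^{-6})$.

The remaining terms $V_{jk}$ transfer $\alpha$ between two different labels. At fixed $\Omega$, $V_{jk}$ shifts their frequencies and convolves with $D$ in their relative momentum. Since $\int_{|q|>q_+}D^2d^2q\lesssim q_+^{-2}$, Young's inequality gives
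$$\|V_{jk}\phi\|\lesssim\frac\omega{q_+}\|\phi\|_{jk}.$$
Here $\|\cdot\|_{jk}$ is the $L^1$ norm in the relative momentum, followed by the $L^2$ norm in the other variables, of the continuum wave function $-g^2D\tau/(\eta+iJ)$.

If $j$ or $k$ is label 1, the relative momentum is confined to a disc of radius $q_+$, so $\|\phi\|_{jk}\lesssim q_+\|\phi\|$. For the labels 2 and 3, Eq. (6) gives
$$\|\phi\|_{23}^2\lesssim\ell^2\int_0^\omega\Omega\,d\Omega\int_0^\infty\frac{q\,dq}{(q^3+\Omega)^2}\lesssim\ell^2\omega^{2/3}=\frac{q_+^2}{\ell^2}.$$
Together with Eq. (10), this proves Eq. (14).

We turn to $\chi$. With a sufficiently large constant $C$, define
$$\varepsilon_\alpha=\frac{C\Omega\ell}{|q|^3}\ \text{ on }\mathcal U,\qquad\varepsilon_\alpha=\min\Big(1,\frac{Cq_+}{\Omega D_\alpha}\Big)\ \text{ on }\mathcal L .$$
On $\mathcal U$, Eq. (6) gives $|\hat\tau-1|\le D|\Pi|\le\varepsilon$. On $\mathcal L$ we have $|J|\lesssim q_+$ on the support of $s_\alpha\Psi_0$. The third bound in Eq. (6) then gives $|\hat\tau|\le\varepsilon$ on that support.

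In both windows $D\,{\rm Re}\,\Pi\,|\hat\tau|^2\le\varepsilon$, because the left side is at most $\min(D|\Pi|,|\hat\tau|)$. The total weight is small:
$$\sum_{\mathcal O}w_\alpha\varepsilon_\alpha\lesssim\frac{\omega^2\ell}{q_+^3}+\int_0^\omega\ln\Big(1+\frac{q_-^2q_+}\Omega\Big)d\Omega\lesssim\omega\ell^{-5}. \tag{15}$$

In the wave function of $\chi$, the appended pair determines the summation index in Eq. (9), so different terms are orthogonal. Eqs. (7) and (15) give
$$\|\chi\|^2\lesssim\frac1{\eta'}\sum_{\mathcal O}w_\alpha\varepsilon_\alpha\lesssim\ell^{-8}. \tag{16}$$

To compute $a_\alpha\chi$, call the summation index in Eq. (9) $\alpha'$. Call the appended labels new and the others old. There are three kinds of contraction.

(a) Both labels are new. This gives $-D\Pi\hat\tau_\alpha s_\alpha\Psi_0=(\hat\tau_\alpha-1)s_\alpha\Psi_0$ for $\alpha\in\mathcal O$, and zero otherwise.

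(b) One label is new and one is old. For fixed $\alpha'$, the surviving new label and the contracted old label determine each other. The term is then a relabelling of the wave function $s_{\alpha'}\Psi_0$, multiplied by a function of modulus at most $w_{\alpha'}/\eta'$. Summing over $\alpha'$ gives a norm $\lesssim\omega\ell/\eta'=\ell^{-2}$.

(c) Both labels are old. For fixed $\alpha$ and $\alpha'$, the surviving old label is fixed by conservation of frequency and momentum. By Eq. (11), the sum of $|s_{\alpha'}\phi|$ over the contracted labels is $\lesssim\ell$. Apply Minkowski's inequality to this sum, and Eq. (7) to the new pair. The squared norm is then $\lesssim\ell^2\sum_{\mathcal O}w_{\alpha'}\varepsilon_{\alpha'}/\eta'\lesssim\ell^{-6}$.

Hence
$$a_\alpha\chi=\mathbf 1_{\mathcal O}(\alpha)(\hat\tau_\alpha-1)s_\alpha\Psi_0+r_\alpha,\qquad\|r_\alpha\|\lesssim\ell^{-2}. \tag{17}$$

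We are now ready to apply $K$ to $\Psi$. By Eqs. (12) and (17),
$$\rho_\alpha\Psi=f_\alpha+\begin{cases}\tau_\alpha y_\alpha,&\alpha\in\mathcal M,\\ \hat\tau_\alpha s_\alpha\Psi_0,&\alpha\in\mathcal O,\end{cases}\qquad f_\alpha=X_\alpha y_\alpha+s_\alpha\chi+r_\alpha+\mathbf 1_{\mathcal M}(\alpha)\,s_\alpha u . \tag{18}$$
The estimates above give
$$\sum_\alpha w_\alpha\|f_\alpha\|^2\lesssim\omega\ell\Big(\frac{\ln^2\ell}{\ell^2}+\frac1{\ell^4}\Big)+\frac{\omega\ln\ell}\ell\lesssim\frac{\omega\ln^2\ell}\ell . \tag{19}$$

Insert Eq. (18) into $W\Psi=\sum w_\alpha(s_\alpha^\dagger+a_\alpha^\dagger)\rho_\alpha\Psi$. By Eqs. (8) and (9), the pair creation terms not involving $f_\alpha$ add up to $-(\eta+iJ)u-(\eta'+iJ)\chi$. Also $s_\alpha^\dagger y_\alpha=|1\rangle$, and
$$\sum_{\mathcal O}w_\alpha s_\alpha^\dagger\hat\tau_\alpha s_\alpha\Psi_0=\sigma_{\mathcal U}\Psi_0+Vu+Y,\qquad\|Y\|\lesssim\omega\ell^{-5},$$
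where the bound on the remainder $Y$ comes from Eq. (15). Our choice $\eta=\omega+\sigma_{\mathcal U}$ cancels the terms proportional to $u$, leaving
$$K\Psi=(\omega+i\xi+\sigma_0)|1\rangle+R,\qquad\sigma_0=\sigma_{\mathcal U}+\sum_{\mathcal M}w_\alpha\tau_\alpha, \tag{20}$$
$$R=Vu+Y+(\omega-\eta')\chi+\sum_\alpha w_\alpha\rho_\alpha^\dagger f_\alpha .$$
Eqs. (3), (14), (16) and (19) give $\|R\|_-^2\lesssim\omega\ln^2\ell/\ell$.

It remains to bound $\Psi^{\mathsf T}R$. The vector $Vu$ has no component along $|1\rangle$, so $|\Psi^{\mathsf T}Vu|\le\|u+\chi\|\,\|Vu\|\lesssim\omega/\ell$. The second and third terms of $R$ also contribute $O(\omega/\ell)$. By Eq. (18), the last term contributes
$$\sum_\alpha w_\alpha f_\alpha^{\mathsf T}f_\alpha+\sum_{\mathcal M}w_\alpha\tau_\alpha\,y_\alpha^{\mathsf T}f_\alpha+\sum_{\mathcal O}w_\alpha(\hat\tau_\alpha s_\alpha\Psi_0)^{\mathsf T}f_\alpha .$$
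The first sum is bounded by Eq. (19). In the second, $y_\alpha^{\mathsf T}f_\alpha=X_\alpha+y_\alpha^{\mathsf T}r_\alpha$, so the sum is $O(\omega\ln^2\ell/\ell)$. In the third, the window $\mathcal L$ is bounded by Eq. (15). On $\mathcal U$, Eqs. (13), (16) and (17) give $\|f_\alpha\|\lesssim\ell^{-2}$, so this window contributes $O(\omega/\ell)$.

Eq. (4) therefore yields
$$\mathcal G^{-1}=\omega+i\xi+\sigma_0+O(\omega\ln^2\ell/\ell). \tag{21}$$

Finally we evaluate $\sigma_0$. Let $\theta$ be the polar angle of $q$, and define
$$\Gamma(\theta)=\gamma_0+\frac{g^2\Lambda}{8\pi^2\max(|\beta_1\cos\theta|,|\beta_2\sin\theta|)},\qquad Q(\theta)=\frac\Lambda{\max(|\cos\theta|,|\sin\theta|)} .$$
The curve $|q|=Q(\theta)$ is the boundary of $B$. On $\mathcal M$, the last bound in Eq. (6) gives
$$D\tau=\frac{1+O(q_+\ell)}{q^2+\Gamma(\theta)\Omega/|q|}.$$
Using $(q^2+\Gamma\Omega/|q|)^{-1}$ in place of $D$ on $\mathcal U$ changes $\sigma_0$ by $O(\omega^2/q_+^3)=O(\omega\ell^{-6})$. Extending this integrand over $\mathcal L$ adds $\lesssim\int_0^\omega\ln(1+q_-^3/\Omega)\,d\Omega\lesssim\omega\ell^{-11}$. The radial integral is then elementary:
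$$\sigma_0=\frac{g^2}{3(2\pi)^3}\int_0^\omega d\Omega\int_0^{2\pi}d\theta\,\ln\Big(1+\frac{Q(\theta)^3}{\Gamma(\theta)\,\Omega}\Big)+O(\omega\ell^{-6}).$$

We have proved the following result. *Fix any $g>0$, $\beta_1\beta_2\ne0$, $\gamma_0\ge0$ and $M>0$. As $\omega\to0$, with $\ell=\ln(1/|\omega|)$ and uniformly for $|\xi|\le M|\omega|\ell$, the exact zero temperature Green's function of the model (1) satisfies*
$$G^{-1}(\omega,\xi)=i\omega\Big[1+\lambda\ln\frac{\omega_*}{|\omega|}\Big]-\xi+O\Big(|\omega|\frac{\ln^2\ell}\ell\Big), \tag{22}$$
*where*
$$\lambda=\frac{g^2}{12\pi^2},\qquad\ln\omega_*=1+\int_0^{2\pi}\frac{d\theta}{2\pi}\ln\frac{Q(\theta)^3}{\Gamma(\theta)} .$$

For larger $|\xi|$, Eq. (5) shows that $G^{-1}=-\xi+O(|\omega|\ell)$.

Some consequences and the scope of Eq. (22) are as follows.

(1). The residue obeys $1/Z(\omega)=1+\lambda\ln(\omega_*/\omega)+o(1)$. The quasiparticle pole is therefore absent at every coupling, but $Z$ vanishes more slowly than any power. In the model (1) the anomalous dimension is exactly zero, and a power law of the form proposed in [3] cannot occur.

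The effective coupling $\lambda(\omega)=\lambda Z(\omega)$ satisfies $1/\lambda(\omega)=1/\lambda+\ln(\omega_*/\omega)+o(1)$ and flows to zero. A two-loop term in its $\beta$ function would add a multiple of $\ln\ell$ to this formula, and is excluded.

(2). The momentum distribution $N(\xi)$ has no jump. As $\xi\to0$,
$$N(\xi)-N(0)=\frac1\pi\int_0^\infty{\rm Re}\,[G(\omega,\xi)-G(\omega,0)]\,d\omega=-\frac{{\rm sgn}\,\xi}{2\lambda\ln(1/|\xi|)}\,\big(1+o(1)\big).$$
To see this, put $\ell_\xi=\ln(1/|\xi|)$. The resolvent identity and $\|K^{-1}\|\le1/\omega$ bound the integrand by $|\xi|/\omega^2$. The range $\omega>|\xi|\ell_\xi^2$ thus contributes $O(\ell_\xi^{-2})$.

Below this frequency, Eq. (22) gives $|{\rm Re}\,G(\omega,0)|\lesssim\ln^2\ell/(\omega\ell^3)$, whose integral is $o(1/\ell_\xi)$. For large $M$, Eq. (5) shows that the range $\omega\ell<|\xi|/M$ contributes $O(1/M\ell_\xi)$ to the integral of $G(\omega,\xi)$. In the remaining range, Eq. (22) gives
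$${\rm Re}\,G(\omega,\xi)=-\frac{\xi\,(1+o(1))}{\xi^2+\lambda^2\ell_\xi^2\omega^2}+O\Big(\frac{\ln^2\ell}{\omega\ell^3}\Big).$$
Integrating, and then letting $M\to\infty$, proves the formula.

(3). The coefficient $\lambda$ is the same for elliptic and hyperbolic patches, and does not depend on $\Lambda$, $c$ or $\gamma_0$. The curvature appears only in $\omega_*$, but the proof needs it, through Eq. (6). This agrees with the observation in [3] that the curvature cannot be set to zero at the outset. It also separates our model from the linearized one bosonized in [5]. With $N_f$ flavors the proof is unchanged except that $\kappa$, and hence $\Gamma-\gamma_0$, is multiplied by $N_f$.

(4). The reduction of a closed Fermi surface to Eq. (1) still rests on power counting. We have not treated the Coulomb interaction or a dynamical antipodal patch, so the result says nothing about pairing. Power counting [9] also suggests that the true remainder in Eq. (22) is smaller than $\omega$ by a power of $\omega$. Our bound is weaker than that, but it holds for the full Green's function of the patch theory.
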